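# A short proof of the existence of nonlocal Delaunay surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dávila, del Pino, Dipierro and Valdinoci proved that the periodic fractional perimeter has a minimizer of every volume among cylindrically symmetric, even, decreasing sets. We prove this in less than a page, using only Helly's selection theorem and basic integration theory. All competitors lie in one fixed set that becomes thin at infinity, and Fatou's lemma then shows that no mass can escape. The argument extends to every nonnegative periodic kernel. We also give a short proof of a stronger form of the same authors' two small-volume theorems.

## 1. Introduction

Let $n\ge2$ and $s\in(0,1)$. Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{n-1}$, and let $S=[-\frac12,\frac12]\times\mathbb R^{n-1}$. For measurable $E\subseteq S$ set
$$
P(E)=\int_E\int_{S\setminus E}K(x-y)\,dy\,dx,\qquad K(z)=\sum_{k\in\mathbb Z}|z+ke_1|^{-n-s}.
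$$
For $\mu>0$, let $\mathcal K_\mu$ be the class of sets of volume $\mu$ of the form
$$
F=\{x\in S:\ |x'|\le f(x_1)\},
$$
where the *profile* $f:[-\frac12,\frac12]\to[0,\infty]$ is even and nonincreasing on $[0,\frac12]$. The following is the main theorem of Dávila, del Pino, Dipierro and Valdinoci [4, Theorem 1].

**Theorem 1.** *For every $\mu>0$, the functional $P$ attains its minimum on $\mathcal K_\mu$, and this minimum is finite.*

### Previous proofs

Monotone profiles have pointwise convergent subsequences, and $P$ is lower semicontinuous by Fatou's lemma. The difficulty is to show that no volume is lost at infinity. I know of two earlier arguments for this.

* The original proof [4, Sections 4–6] bounds $P$ from below by an auxiliary one-dimensional functional, through a long computation in cylindrical coordinates. It then proves a compactness result for that functional.
* Cabré, Csató and Mas [2, Section 2] rewrite $P$ in terms of the profile. They estimate the resulting integrand, in three cases, to bound the $W^{s,1}$ seminorm of $f^{n-1}$. They then apply the compact embedding of $W^{s,1}$ into $L^1$. This argument applies directly to $\mathcal K_\mu$, and it is the simplest earlier proof that I know.

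Using rearrangement inequalities, [2] also obtains minimizers among all measurable sets and shows that they lie in $\mathcal K_\mu$, up to translations and null sets. We do not reprove that extension. Alcover and Bruera [1] adapted the method of [2] to anisotropic kernels bounded below by a fractional kernel. Seo [8] showed that the minimizers are straight cylinders when $\mu$ is large.

### What is new

We keep the direct method of [4], but replace both compactness arguments by Lemma 3 below. The resulting proof needs no change to cylindrical coordinates, no auxiliary functional of the profile, and no Sobolev space or embedding theorem. The only properties of the kernel used for compactness are $K\ge0$ and $\int_SK=\infty$. In Section 3 we remove the second of these as well.

Section 4, which is not needed for Theorem 1, treats the other two theorems of [4]. Let $\operatorname{Def}(F)=\inf_B|F\Delta B|/|F|$, where $B$ ranges over balls with $|B|=|F|$.

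**Theorem 2.** *There is $C=C(n,s)$ such that every minimizer $F$ of $P$ in $\mathcal K_\mu$, with profile $f$, satisfies:*

*(a) $f(t)=0$ whenever $C\mu^{1/n}\le|t|\le\frac12$;*

*(b) $\operatorname{Def}(F)\le C\mu^{1+s/n}$.*

For comparison, Theorems 2 and 3 of [4] give
$$
f(\tfrac14)\le C\mu^{\frac1{n-1}+\frac{s}{n^2(n-1)}}\quad(\mu>0),\qquad
\operatorname{Def}(F)\le C\mu^{\frac{n^2-s^2}{2n^2(n-1)}}\quad(0<\mu<1).
\tag{1}
$$
To my knowledge, the improvement in Theorem 2 is new.

### Notation

We write $\omega$ for the volume of the unit ball of $\mathbb R^{n-1}$, and $B_R$ for the ball of radius $R$ about the origin of $\mathbb R^n$. We put $E_{\rm per}=E+\mathbb Ze_1$. The fractional perimeter of [3] is
$$
\operatorname{Per}_s(E)=\int_E\int_{\mathbb R^n\setminus E}|x-y|^{-n-s}\,dy\,dx .
$$

## 2. Proof of Theorem 1

Fix $\mu>0$ and define
$$
H=\{x\in S:\ 2\omega\,|x_1|\,|x'|^{n-1}\le\mu\},\qquad V(x)=\int_{S\setminus H}K(x-y)\,dy .
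$$

**Lemma 3.** *Every $F\in\mathcal K_\mu$ is contained in $H$. Moreover, $v(R):=\inf_{H\setminus B_R}V$ tends to $\infty$ as $R\to\infty$.*

*Proof.* If $x\in F$, then $F$ contains the cylinder $\{y:|y_1|\le|x_1|,\ |y'|\le|x'|\}$, which has volume $2\omega|x_1||x'|^{n-1}$. Hence $x\in H$.

Let $x^j\in H$ with $|x^j|\to\infty$. Then $|(x^j)'|\to\infty$, and so $x^j_1\to0$. Fix $z$ with $0<|z_1|<\frac12$. The first coordinate of $x^j-z$ tends to $-z_1$, while $|(x^j-z)'|\to\infty$. Therefore $x^j-z\in S\setminus H$ for all large $j$. By Fatou's lemma,
$$
\liminf_{j\to\infty}V(x^j)=\liminf_{j\to\infty}\int_{\mathbb R^n}\chi_{S\setminus H}(x^j-z)K(z)\,dz\ \ge\ \int_SK(z)\,dz .
\tag{2}
$$
The last integral is infinite, because $K(z)\ge|z|^{-n-s}$. ∎

*Proof of Theorem 1.* Let $I=\inf_{\mathcal K_\mu}P$. Unfolding the sum that defines $K$ gives, for $E\subseteq S$,
$$
P(E)=\int_E\int_{\mathbb R^n\setminus E_{\rm per}}\frac{dy\,dx}{|x-y|^{n+s}}
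\le\operatorname{Per}_s(E)=\int_{\mathbb R^n}\frac{|E\setminus(E+z)|}{|z|^{n+s}}\,dz .
\tag{3}
$$
For the straight cylinder $E\in\mathcal K_\mu$, the last numerator is $O(\min\{1,|z|\})$. Hence $I<\infty$.

Take $F_j\in\mathcal K_\mu$, with profiles $f_j$, such that $P(F_j)\to I$. Helly's theorem says that a uniformly bounded sequence of monotone functions on an interval has a pointwise convergent subsequence. Applying it to $\arctan f_j$ on $[0,\frac12]$, we may assume that $f_j$ converges pointwise to a profile $f$.

Let $F=\{x\in S:|x'|\le f(x_1)\}$. Then $\chi_{F_j}\to\chi_F$ outside the null set $\{|x'|=f(x_1)\}$. By Fatou's lemma,
$$
P(F)\le I\qquad\text{and}\qquad|F|\le\mu .
$$
Since $F_j\subseteq H$, we have $S\setminus F_j\supseteq S\setminus H$, and therefore
$$
P(F_j)\ \ge\ \int_{F_j}V\ \ge\ v(R)\,|F_j\setminus B_R| .
$$
For large $R$, bounded convergence now gives
$$
|F|\ \ge\ |F\cap B_R|=\lim_{j\to\infty}|F_j\cap B_R|\ \ge\ \mu-\frac{I}{v(R)} .
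$$
Letting $R\to\infty$, we obtain $|F|=\mu$. Thus $F\in\mathcal K_\mu$ and $P(F)=I$. ∎

The inclusion $F\subseteq H$ is the usual pointwise bound for an integrable monotone function, and it also appears in [4, Section 5]. The function $V$ is the density of the killing measure of $H$. Such functions are a known tool in nonlocal compactness arguments; see Jarohs and Weth [6]. The observation here is that $V$ diverges at infinity in $H$, although $H$ has infinite volume, and that this is all Theorem 1 requires.

## 3. Arbitrary kernels

**Proposition 4.** *Replace $K$ by any Borel function $K:\mathbb R^n\to[0,\infty]$ that is $1$-periodic in the first variable. Then $P$ attains its infimum $I\in[0,\infty]$ on $\mathcal K_\mu$ for every $\mu>0$.*

*Proof.* We may assume $I<\infty$. Let $\kappa=\int_SK$. If $\kappa=\infty$, the proof above applies unchanged.

Suppose $\kappa<\infty$. By periodicity, $\int_SK(x-y)\,dy=\kappa$ for every $x$. Together with (2), this shows that $v(R)\to\kappa$. With $F_j$ and $F$ as above,
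$$
P(F_j)\ge\int_{F_j\cap B_R}\int_{S\setminus F_j}K(x-y)\,dy\,dx+v(R)\big(\mu-|F_j\cap B_R|\big).
$$
Let $j\to\infty$, using Fatou's lemma, and then let $R\to\infty$. This gives $I\ge P(F)+\kappa(\mu-|F|)$.

Choose $\rho\ge0$ so that the set $\widetilde F\supseteq F$ with profile $\max\{f,\rho\}$ has volume $\mu$. Then $\widetilde F\in\mathcal K_\mu$, and
$$
P(\widetilde F)\le P(F)+\kappa|\widetilde F\setminus F|\le I. \qquad ∎
$$

## 4. Proof of Theorem 2

We return to the fractional kernel. Part (a) follows the standard truncation and differential inequality scheme for density estimates, as in [3, 5]. Part (b) compares a quadratic and a linear bound in the asymmetry, an idea familiar from the liquid drop model [5, 7].

The positive constants $c,C$ depend only on $n$ and $s$, and may change from line to line. We may assume that $\mu$ is small. Indeed, for $\mu$ bounded below and $C$ large, (a) is vacuous and (b) follows from $\operatorname{Def}\le2$.

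Put $\ell=\mu^{1/n}$. The centered ball of volume $\mu$ belongs to $\mathcal K_\mu$ up to a null set. So minimality, (3) and scaling give
$$
P(F)\le C\mu\,\ell^{-s}.
\tag{4}
$$

### Proof of (a)

For $0<t<\frac12$ let
$$
E=F\cap\{|x_1|\le t\},\qquad G=F\setminus E,\qquad r=f(t),\qquad m=m(t)=|G|=2\omega\int_t^{1/2}f^{n-1}.
$$
Suppose that $m>0$. Then $0<r<\infty$ and $m<\mu$. With $L=\int_G\int_EK(x-y)\,dy\,dx$, we have
$$
P(E)+P(G)=P(F)+2L .
\tag{5}
$$
We estimate $P(E)$, $P(G)$ and $L$ in turn.

First, let $T(x_1,x')=(x_1,\lambda x')$, where $\lambda^{n-1}=\mu/(\mu-m)$. Then $T(E)\in\mathcal K_\mu$ up to a null set. Since $T(S)=S$ and $K(Tz)\le K(z)$, we have $P(F)\le P(T(E))\le\lambda^{2(n-1)}P(E)$. By (4),
$$
P(E)\ge(1-m/\mu)^2P(F)\ge P(F)-Cm\,\ell^{-s}.
$$

Second, $G_{\rm per}\subseteq\{|x'|\le r\}$. So the first equality in (3) and scaling give
$$
P(G)\ge m\int_{\{z\in\mathbb R^n:\,|z'|>2r\}}|z|^{-n-s}\,dz=c\,m\,r^{-s}.
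$$

Third, each $x\in G$ is at distance at least $|x_1|-t$ from $E_{\rm per}$. We unfold $K$ and split $G$ at $|x_1|-t=d$, where $d=m/r^{n-1}$. This gives
$$
L\le C\int_G(|x_1|-t)^{-s}\,dx\le C\big(r^{n-1}d^{1-s}+m\,d^{-s}\big)\le C\,m^{1-s}r^{s(n-1)}.
$$

Insert the three estimates into (5), cancel $P(F)$, and divide by $mr^{-s}$. We obtain
$$
1\le C_0\Big(\frac{r^n}{m}\Big)^s+C_0\Big(\frac r\ell\Big)^s,\qquad C_0=C_0(n,s).
\tag{6}
$$

The inclusion $F\subseteq H$ gives $(r/\ell)^{n-1}\le\ell/(2\omega t)$. Hence there is $A=A(n,s)$ such that the last term of (6) is at most $\frac12$ when $t\ge A\ell$. For such $t$, (6) yields $f(t)\ge c\,m(t)^{1/n}$. Since $m'=-2\omega f^{n-1}$ almost everywhere,
$$
(m^{1/n})'\le-c\qquad\text{a.e. on }\{t\in(A\ell,\tfrac12):\ m(t)>0\}.
$$
If $t>A\ell$ and $m(t)>0$, then $m^{1/n}$ is absolutely continuous on $[A\ell,t]$. Integrating, we find
$$
0<m(t)^{1/n}\le\ell-c\,(t-A\ell).
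$$
Thus $m(t)=0$ for $t\ge(A+1/c)\ell$. By monotonicity, $f(t)=0$ for $t>(A+1/c)\ell$. ∎

### Proof of (b)

As in [4], we use the quantitative isoperimetric inequality of Figalli, Fusco, Maggi, Millot and Morini [5, Theorem 1.1]. It states that if $F\subseteq\mathbb R^n$ is measurable, $0<|F|<\infty$, and $B$ is a ball with $|B|=|F|$, then
$$
\operatorname{Per}_s(F)-\operatorname{Per}_s(B)\ge c\,|F|^{1-s/n}\operatorname{Def}(F)^2 .
\tag{7}
$$

For $E\subseteq S$, the first equality in (3) gives $\operatorname{Per}_s(E)=P(E)+Q(E)$, where
$$
Q(E)=\int_E\int_EJ(x-y)\,dy\,dx,\qquad J(z)=\sum_{k\ne0}|z+ke_1|^{-n-s}.
$$
Both $\operatorname{Per}_s$ and $Q$ are translation invariant. So all balls $B\subseteq S$ of volume $\mu$ have the same energy as the centered one, and $P(F)\le P(B)$ for each of them.

In the definition of $\operatorname{Def}(F)$ it suffices to consider balls $B$ of volume $\mu$ with $|B\cap F|>0$. By (a), for small $\mu$ both $F$ and any such ball lie in $\{|x_1|\le\frac14\}$, up to a null set. Since $0\le J\le C$ on $\{|z_1|\le\frac12\}$,
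$$
\operatorname{Per}_s(F)-\operatorname{Per}_s(B)\le Q(F)-Q(B)\le C\,\big|(F\times F)\setminus(B\times B)\big|\le C\mu\,|F\Delta B| .
$$
Taking the infimum over $B$ and using (7), we get
$$
\mu^{1-s/n}\operatorname{Def}(F)^2\le C\mu^2\operatorname{Def}(F),
$$
which proves (b). ∎

### Recovering Theorems 2 and 3 of [4]

By (a), there is $\mu_0=\mu_0(n,s)>0$ such that $f(\frac14)=0$ and $|F\cap\{|x_1|\ge\frac14\}|=0$ for $\mu\le\mu_0$. This contains the small-volume mass estimate of [4, Theorem 2], and it gives the first bound in (1) for $\mu\le\mu_0$. For $\mu>\mu_0$ that bound follows from $f(\frac14)^{n-1}\le2\mu/\omega$, which holds because $F\subseteq H$. The second bound in (1) follows from (b), since its exponent is smaller than $1+s/n$.
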